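# A Short Proof of Decidability for the Two-Variable Guarded Fragment with Presburger Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local Presburger quantifiers state linear constraints on the numbers of neighbours of an element. Bednarczyk, Orłowska, Pacanowska and Tan proved that finite satisfiability remains decidable when they are added to the two-variable guarded fragment. Benedikt, Lu and Tan later simplified the proof and obtained an ExpTime bound. Both arguments compute a finite description of an infinite set of vectors of neighbour counts.

We give a shorter proof that needs no such description. We list the neighbours of each element so that the running values of all constraints stay small. A model then becomes a circulation in a graph of exponential size. The proof covers congruences and binary coding of numbers, yields the ExpTime bound, and relies on no outside result except linear programming.

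## 1 Introduction

Finite satisfiability is undecidable for first-order logic, which has led to a long search for fragments that behave better. Among the most useful is the two-variable guarded fragment $\mathrm{GF}^2$, the common core of many modal and description logics. It cannot, however, compare quantities, as in "every accepted paper has more positive than negative reviews". Bednarczyk, Orłowska, Pacanowska and Tan [2] studied how much arithmetic such fragments tolerate. They showed that percentage quantifiers make both two-variable logic and the three-variable guarded fragment undecidable. Their main positive theorem, which is our subject, says that finite satisfiability is decidable for $\mathrm{GF}^2_{pres}$, the extension of $\mathrm{GF}^2$ with local Presburger quantifiers. The difficulty is that these quantifiers put no bound on the number of neighbours, so there are infinitely many neighbourhoods to consider.

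**Our results.** We give a new proof of this theorem, with the optimal ExpTime bound. We first rewrite the input so that it says a single thing: each pair of elements has a weight in $\mathbb Z^m$, determined by its atomic type, and the weights of the pairs leaving any element add up to zero. Such a sum can be ordered so that its partial sums stay in a box of exponential size. Every element thus traces a closed walk in one fixed finite graph, and a model yields a circulation in that graph. Conversely, the cycles of a suitable circulation can be assembled into a model. Suitable circulations are found by linear programming.

**Related works.** The original proof [2] computes a semilinear representation of the admissible degree vectors. It then reduces the problem to two-variable logic with counting and invokes the decidability of that logic, obtaining a 3NExpTime bound.

The simplest earlier proof that we know, and the closest to ours, is by Benedikt, Lu and Tan [4], to whom the ExpTime bound is due. They show that a model exists exactly when certain sums of degree vectors satisfy a matching condition. Their key lemma expresses all finite sums of solutions of an integer linear system (its Kleene star) by a Boolean combination of exponentially larger homogeneous systems. Parallel edges are removed by repeated doubling, and congruences are treated separately. We keep their matching condition, (E2) below, and the use of linear programming. The Kleene-star lemma is replaced by a few lines on ordering vectors (Lemma 1) and the splitting of a circulation into cycles. The doubling is replaced by one explicit formula, and congruences disappear in the normal form. We use neither semilinear sets nor bounds on solutions of integer systems.

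A larger logic with global counting is decided in [3] by heavier methods. Satisfiability over possibly infinite structures is treated in [1, 9].

Several of our ingredients are borrowed. Lemma 1 is a weak, folklore form of the Steinitz lemma [13]. Eisenbrand and Weismantel [5] used the Steinitz lemma to turn an integer program into a walk through partial sums. Finite model reasoning by homogeneous linear systems appears in [10, 12], and type elimination goes back to Pratt [11]. Our grouping of cycles corresponds to the merging of elements in [2], and our final structure is a cyclic covering graph in the sense of [7].

## 2 Preliminaries

Structures are finite and non-empty. Signatures consist of unary and binary relation symbols, and equality is available. The only variables are $x$ and $y$, and $\varphi(y)$ denotes $\varphi(x)$ with the two variables exchanged throughout. Integers are written in binary, and $\|\cdot\|$ is the maximum norm.

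### 2.1 Local Presburger quantifiers

A *guard* is an atom $R(x,y)$, $R(y,x)$ or $x=y$. A *term* is an expression
$$t(x)=\sum_j \lambda_j\cdot \#_y^{r_j}[\varphi_j(x,y)],$$
where the $\lambda_j$ are integers, the $r_j$ are guards and the $\varphi_j$ are formulae. At an element $a$, the value of $\#_y^{r}[\varphi]$ is the number of elements $b$ such that $(a,b)$ satisfies $r\wedge\varphi$. The term is *flat* if all $\varphi_j$ are quantifier-free.

A *local Presburger quantifier* is a formula $t(x)\circledast\delta$, where $\delta\in\mathbb Z$ and $\circledast$ is one of $=,\neq,\le,\ge,<,>,\equiv_d,\not\equiv_d$ with $d\geq 1$.

We abbreviate $\#_y^{x=y}[\chi(x)]$ to $\langle\chi\rangle$. Its value is $1$ where $\chi$ holds and $0$ elsewhere. In particular, an integer $\delta$ may be regarded as the flat term $\delta\cdot\langle\top\rangle$.

### 2.2 Logics

The formulae of $\mathrm{GF}^2_{pres}$ are built from atoms by Boolean connectives, local Presburger quantifiers, and the rule that forms $\exists x\,\beta(x)$ when $\beta$ has no free variable other than $x$. The roles of $x$ and $y$ may be exchanged, and the rules may be nested freely. This includes the logic of [2], because a guarded quantification $\exists y\,(r\wedge\varphi)$ can be written as $\#_y^r[\varphi]\ge1$.

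### 2.3 Types

For elements $a,b$ of a structure, **possibly equal**, $\mathrm{tp}(a,b)$ is the set of all literals in $x,y$ that $(a,b)$ satisfies. This includes equality literals and literals with one variable. Sets of this form are called *2-types*. Those containing $x=y$ are *diagonal*, and we identify them with *1-types*: the 1-type of $a$ is $\mathrm{tp}(a,a)$.

If $\eta=\mathrm{tp}(a,b)$, we put $\eta^-=\mathrm{tp}(b,a)$ and $\mathrm{src}(\eta)=\mathrm{tp}(a,a)$. Both depend only on $\eta$. A 2-type is *null* if it contains no guard. Any two 1-types are the two ends of a null 2-type.

### 2.4 Vectors and linear systems

**Lemma 1.** *Let $(w_b)_{b\in A}$ be a finite family of vectors with sum $0$. Suppose that it takes at most $K$ distinct values, each of norm at most $W$. Then $A$ can be listed, starting from any prescribed $a\in A$, so that all partial sums have norm at most $KW$.*

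*Proof.* Let $u_1,\dots,u_k$ be the distinct values, and let $u_i$ occur $d_i$ times. Give the occurrences of $u_i$ the times $0,\frac1{d_i},\dots,\frac{d_i-1}{d_i}$, making sure that $a$ gets time $0$. List $A$ by non-decreasing time, with $a$ first.

An initial segment ending at time $\theta$ contains everything earlier than $\theta$ and nothing later. So it contains $\theta d_i+\varepsilon_i$ occurrences of $u_i$, for some $0\le\varepsilon_i\le1$. Its sum is
$$\theta\sum_i d_iu_i+\sum_i\varepsilon_iu_i=\sum_i\varepsilon_iu_i,$$
which has norm at most $KW$. ∎

The only result that we use without proof is the following.

**Theorem 2** (Khachiyan [8]). *One can decide in polynomial time whether a system of linear equations and non-strict inequalities with integer coefficients has a rational solution.*

## 3 Positive results

**Theorem 3.** *Finite satisfiability of $\mathrm{GF}^2_{pres}$ sentences is decidable in deterministic exponential time.*

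The bound is optimal, since $\mathrm{GF}^2$ is ExpTime-hard and has the finite model property [6]. The rest of this section proves Theorem 3.

### 3.1 Transforming $\mathrm{GF}^2_{pres}$ formulae into linear systems

We begin with a normal form, obtained by renaming subformulae and adding slack variables.

**Lemma 4.** *From a sentence $\varphi$ one can compute, in exponential time, a list of polynomial-size sentences of the form*
$$\Psi=\forall x\ \bigwedge_{i=1}^m t_i(x)=0,\qquad\text{with all } t_i \text{ flat},$$
*such that $\varphi$ is finitely satisfiable if and only if some sentence on the list is.*

*Proof.* We first remove the quantifier $\exists$. The subformulae $\exists x\,\beta(x)$ are sentences, and $\varphi$ is a Boolean combination of some of them. Go through all assignments of truth values to these subformulae that make $\varphi$ true. Let $\beta'$ be $\beta$ with its maximal subformulae of this kind replaced by their assigned values. By induction on nesting, the assignment is correct in a structure exactly when $\exists x\,\beta'$ holds for the subformulae declared true and $\forall x\,\neg\beta'$ holds for the others.

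Replace each requirement $\exists x\,\beta'(x)$ by $\forall x\ \#_y^{E(x,y)}[\beta'(y)]\ge1$, with $E$ fresh. The new requirement implies the old one, and follows from it when $E$ is the full relation. For each assignment we now have one sentence $\forall x\,\alpha(x)$, where $\alpha$ contains no $\exists$.

Next we remove the Presburger quantifiers from $\alpha$, innermost first, while collecting equations that must hold at every element. A *slack* is a term $\#_y^{S(x,y)}[\top]$ with $S$ fresh. Up to exchanging variables, an innermost quantifier can be written as $t(x)\circledast0$ with $t$ flat.

* If it is $t\equiv_d0$ or $t\not\equiv_d0$, take new slacks $u_1,\dots,u_4$ and collect
$$t=du_1-du_2+u_3,\qquad u_3+u_4=d-1.$$
These equations are solvable in $\mathbb N$ for every value of $t$, and they force $u_3=t\bmod d$. Replace the quantifier by $u_3=0$ or $u_3\ne0$, respectively, and continue with the next case.

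* Otherwise it is a Boolean combination of $t\ge0$ and $-t\ge0$. Replace $t\ge0$ by $U(x)$ and collect
$$t=\#_y^{S(x,y)}[U(x)]-\#_y^{S(x,y)}[\neg U(x)]-\langle\neg U(x)\rangle,$$
where $U$ and $S$ are fresh. If $u$ is the slack of $S$, this says $t=u$ where $U$ holds and $t=-u-1$ elsewhere. So it is solvable for $u\in\mathbb N$ exactly when $U(x)\leftrightarrow t\ge0$. Treat $-t\ge0$ in the same way.

In the end $\alpha$ has become a quantifier-free formula $\gamma$, and we collect $\langle\neg\gamma\rangle=0$. Let $\Psi$ assert all collected equations at every element. Each quantifier contributed a bounded number of equations, so $\Psi$ has polynomial size. Every model of $\Psi$ satisfies $\forall x\,\alpha$.

Conversely, take a model of $\forall x\,\alpha$. Give the symbols $U$ their intended meaning, and choose at each element values for the slacks that solve the equations. Pass to a disjoint union of copies of this structure, with at least as many elements as the largest chosen value. This changes the value of no term, because all counting is guarded. Now give every element the chosen number of $S$-successors, for each slack symbol $S$. The result is a model of $\Psi$. ∎

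Fix a sentence $\Psi$ as in Lemma 4, with $t_i=\sum_j\lambda_{ij}\cdot\#_y^{r_{ij}}[\varphi_{ij}]$. From now on, types are over the signature of $\Psi$. The *weight* $w(\eta)\in\mathbb Z^m$ of a 2-type $\eta$ is given by
$$w(\eta)_i=\sum_{j\,:\ \eta\,\models\, r_{ij}\wedge\varphi_{ij}}\lambda_{ij}.$$
Null types have weight $0$, and
$$\mathcal A\models\Psi\quad\text{iff}\quad\sum_{b\in A}w(\mathrm{tp}(a,b))=0\ \text{ for every } a\in A.\tag{1}$$

Let $K$ be the number of 2-types, let $W=\max_\eta\|w(\eta)\|$, and let $B=\{s\in\mathbb Z^m:\|s\|\le KW\}$.

We define a directed multigraph $G$ whose vertices are the pairs $(\pi,s)$, with $\pi$ a 1-type and $s\in B$. For each 2-type $\eta$ and each $s$ with $s,\,s+w(\eta)\in B$, it has an arc
$$(\mathrm{src}(\eta),\,s)\ \xrightarrow{\ \eta\ }\ (\mathrm{src}(\eta),\,s+w(\eta)),$$
except that **for diagonal $\eta$ we keep only the arc with $s=0$**. An arc is *diagonal* if its label is. The vertices with first component $\pi$ form the *layer* of $\pi$. No arc joins different layers.

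Take an unknown $z_e\ge0$ for each arc $e$, and write $z(\eta)$ for the sum of the $z_e$ over the arcs labelled $\eta$. For a set $T$ of 1-types, the homogeneous linear system $\mathcal E_T$ consists of the following equations.

* **(E1)** At each vertex, the sum of $z_e$ over incoming arcs equals the sum over outgoing arcs.
* **(E2)** $z(\eta)=z(\eta^-)$ for every 2-type $\eta$.
* **(E3)** $z(\eta)=0$ whenever $\mathrm{src}(\eta)\notin T$.

Call $T$ *good* if $\mathcal E_T$ has a solution in $\mathbb N$ with $z(\pi)\ge1$ for all $\pi\in T$.

**Lemma 5.** *$\Psi$ is finitely satisfiable if and only if some non-empty set of 1-types is good.*

We prove Lemma 5 in Section 3.2, and show how to test its condition in Section 3.3.

### 3.2 Correctness of the translation

**Lemma 6.** *If $\mathcal A\models\Psi$, then the set $T$ of 1-types realised in $\mathcal A$ is good.*

*Proof.* Let $a\in A$ have 1-type $\pi$. By (1) and Lemma 1, we can list the elements $b\in A$, starting with $a$, so that all partial sums of the vectors $w(\mathrm{tp}(a,b))$ lie in $B$. These partial sums trace a closed walk in $G$ from $(\pi,0)$, whose labels are the types $\mathrm{tp}(a,b)$. The only diagonal label comes first, at $s=0$, as the definition of $G$ requires.

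Let $z_e$ count the traversals of $e$ by all these walks, one walk for each $a\in A$. The walks are closed, which gives (E1). Moreover, $z(\eta)$ is the number of pairs $(a,b)$ of type $\eta$. This gives (E2), (E3), and $z(\pi)\ge1$ for $\pi\in T$. ∎

**Lemma 7.** *If a non-empty set $T$ is good, then $\Psi$ has a finite model.*

*Proof.* Let $z$ witness that $T$ is good, and replace each arc $e$ of $G$ by $z_e$ parallel copies. By (E1), the resulting arcs can be partitioned into simple directed cycles, possibly loops: follow arcs until a vertex repeats, remove the cycle found, and continue.

The weights of the labels along a cycle add up to $0$. By (E3), each cycle lies in the layer of some $\pi\in T$. It contains at most one diagonal arc, since all diagonal arcs of that layer leave the same vertex $(\pi,0)$. As $z(\pi)\ge1$, some cycle in that layer does contain one.

Add each cycle without a diagonal arc to a cycle of the same layer that has one. This partitions the arcs into a non-empty set $V$ of groups. Each group $v$ has total weight $0$ and exactly one diagonal arc, with label $\pi_v$ say. All labels $\eta$ in $v$ satisfy $\mathrm{src}(\eta)=\pi_v$.

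Number the non-diagonal arcs $1,\dots,N$. Let arc $h$ have label $\eta_h$ and belong to the group $v_h$. By (E2), there is a permutation $\sigma$ of $\{1,\dots,N\}$ with $\eta_{\sigma(h)}=\eta_h^-$ for all $h$. We define a structure $\mathcal A$ on
$$A=V\times\{0,1\}\times\mathbb Z_{N+1}.$$
The element $(v,i,k)$ gets the 1-type $\pi_v$. For all $h\in\{1,\dots,N\}$ and $k\in\mathbb Z_{N+1}$ we put
$$\mathrm{tp}\big((v_h,0,k),\ (v_{\sigma(h)},1,k+h)\big)=\eta_h,\tag{2}$$
and the reversed pair gets $\eta_h^-$. All remaining pairs of distinct elements get null types.

This is well defined. The two elements in (2) differ in their middle coordinates, and their last coordinates determine $k$ and $h$, so no pair is treated twice. The 1-types agree with $\eta_h$, because $\mathrm{src}(\eta_h)=\pi_{v_h}$ and $\mathrm{src}(\eta_h^-)=\mathrm{src}(\eta_{\sigma(h)})=\pi_{v_{\sigma(h)}}$.

It remains to check (1).

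* The element $(v,0,k)$ has one partner in (2) for each $h$ with $v_h=v$. Its type towards that partner is $\eta_h$.
* The element $(v,1,k)$ has one partner $(v_h,0,k-h)$ for each $h$ with $v_{\sigma(h)}=v$. Its type towards that partner is $\eta_{\sigma(h)}$.

In both cases each non-diagonal arc of $v$ contributes its label exactly once. The pair formed by the element with itself contributes $\pi_v$, and all other pairs have weight $0$. So the sum in (1) is the total weight of $v$, which is $0$. ∎

Lemmas 6 and 7 together prove Lemma 5.

### 3.3 Complexity analysis of the decision procedure

Start with the set $T$ of all 1-types. As long as there is some $\pi\in T$ for which $\mathcal E_T$ has no non-negative rational solution with $z(\pi)\ge1$, remove $\pi$ from $T$.

**Lemma 8.** *The final set $T$ is good and contains every good set.*

*Proof.* If $T'\subseteq T$, every solution of $\mathcal E_{T'}$ also solves $\mathcal E_T$. Hence no member of a good set is ever removed.

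When the procedure stops, each $\pi\in T$ has a non-negative rational solution of $\mathcal E_T$ with $z(\pi)\ge1$. Add these solutions and multiply by a common denominator. Since $\mathcal E_T$ is homogeneous, the result witnesses that $T$ is good. ∎

*Proof of Theorem 3.* By Lemmas 5 and 8, $\Psi$ is finitely satisfiable exactly when the final set $T$ is non-empty. Let $n$ be the size of $\Psi$. Then $m\le n$ and $K,W\le2^{O(n)}$, so
$$|B|=(2KW+1)^m\le2^{O(n^2)}.$$
Thus each system $\mathcal E_T$ has size $2^{O(n^2)}$ and can be written down in time $2^{O(n^2)}$. The procedure makes at most $K^2$ solvability tests, each taking time $2^{O(n^2)}$ by Theorem 2. Running it on every sentence produced by Lemma 4 takes exponential time in total. ∎

## 4 Concluding remarks

We have reproved the decidability of finite satisfiability for $\mathrm{GF}^2_{pres}$, with the optimal bound, by counting pairs of elements according to their type and their running sum. Although an element may have arbitrarily many neighbours, Lemma 1 leaves only exponentially many kinds of pairs to count. The crude bound $KW$ suffices because the number of constraints is polynomial, even though the number of types is exponential.

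Guardedness is used twice: disjoint copies preserve the values of terms in Lemma 4, and null types have weight $0$ in Lemma 7. Both fail for unguarded counting, in line with the undecidability results of [2]. It would be interesting to know whether running sums can also shorten the proof in [3], where global cardinality constraints prevent the free copying of models.
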